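\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary proof of Hartogs' extension theorem]
{An elementary proof of Hartogs' extension theorem for
cohomologically $(n-1)$-complete complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

If $K$ is a compact subset of an open set $D\subset\bC^n$, $n\geq2$, and
$D\setminus K$ is connected, then the restriction map
$\cO(D)\to\cO(D\setminus K)$ is onto. This is Hartogs' extension theorem.
L.~Ehrenpreis \cite{E} reduced it to solving one $\dbar$-equation with
compact support.

The theorem was carried over to $(n-1)$-complete manifolds by A.~Andreotti
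and C.~D.~Hill \cite{A-H}, and to normal $(n-1)$-complete spaces by J.~Merker
and E.~Porten \cite{M-P}, who used analytic discs and Morse theory.
M.~Col\c toiu \cite{C} then obtained the following more general form (see
also J.~Ruppenthal \cite{R1} and their joint paper \cite{C-R}).

\begin{theorem}\label{main}
Suppose that $X$ is a normal complex space of dimension $n\geq 2$ and is
cohomologically $(n-1)$-complete. If $K\subset D\subset X$, with $K$ compact,
$D$ open and $D\setminus K$ connected, then $\cO(D)\to\cO(D\setminus K)$ is
onto.
\end{theorem}

Dimension means pure dimension here; otherwise $\bC^2\sqcup\bC$ would be a
counterexample.

The proof in \cite{C} is short because it quotes Hironaka's desingularization,
Takegoshi's vanishing theorem, Grauert's direct image theorem and Serre
duality. The closest work to ours is a later proof by Ruppenthal
\cite{R2,R3}, which stays on $X$. It rests on an $L^2$ Serre duality for
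singular spaces, on local $L^2$ solvability of $\dbar$ at singular points, and
on the coherence of the Grauert--Riemenschneider canonical sheaf.
N.~{\O}vrelid and S.~Vassiliadou \cite{O-V1,O-V2} treat Stein and
$(n-1)$-complete spaces by weighted $L^2$ methods, and M.~Andersson and
H.~Samuelsson \cite{A-S} treat Stein spaces by residue currents. For related
work see \cite{F} and \cite{V}; we have not been able to consult the latter.

This note gives a proof that uses none of these tools. It needs only the
basic theory of coherent sheaves and normal spaces, Stokes' formula on an
analytic set, and the open mapping and Banach--Steinhaus theorems. The
hypothesis is applied to a single sheaf, the coherent sheaf $\Omega^n_X$ of
K\"ahler $n$-forms, so Theorem \ref{main} is a special case of:

\begin{theorem}\label{general}
The conclusion of Theorem \ref{main} holds on every normal complex space $X$
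of pure dimension $n\geq2$ such that
\begin{equation}\label{hyp}
H^{n-1}(X,\Omega^n_X)=H^n(X,\Omega^n_X)=0.
\end{equation}
\end{theorem}

The point is that $\dbar$ never has to be solved at a singular point. We
compute cohomology from a Stein covering, using smooth forms on the sets that
avoid the singularities and only holomorphic forms on the others.

The ingredients are classical. The double complex and the map $W$ below are
variants of the \v Cech--de Rham constructions of Weil and Whitney (see
\cite[\S\S8--9]{B-T}). The use of the open mapping theorem comes from Serre
\cite{S}, and \v Cech complexes of Fr\'echet spaces also underlie the general
duality theorems of \cite{R-R,A-K}. The final cut-off argument is that of
Ehrenpreis, as in \cite{C,R1}.

\section{Proof of the result}

Complex spaces are reduced and have countable topology. Cohomological
$q$-completeness of $X$ means that $H^i(X,\mathcal F)=0$ for all coherent
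$\mathcal F$ and all $i\geq q$. Let $X$ have pure dimension $n$ and let $M$ be
its regular part. If $X$ is given locally by an ideal $\mathcal I$ in
$\bC^N$, then $\Omega^n_X$ is the quotient of $\Omega^n_{\bC^N}$ by
$\mathcal I\,\Omega^n_{\bC^N}+d\mathcal I\wedge\Omega^{n-1}_{\bC^N}$. On $M$
it is the usual sheaf of holomorphic $n$-forms. We use the following textbook
facts \cite{G-R1,G-R2}.

\begin{itemize}
\item[(a)] Finite intersections of Stein open sets are Stein, and a Stein
covering computes the cohomology of a coherent sheaf. On a Stein manifold $U$
the Dolbeault complex $\cE^{n,\bullet}(U)$ is a resolution of $\Omega^n(U)$.
\item[(b)] For open $U\subset X$, the spaces $\Omega^n_X(U)$ have natural
Fr\'echet topologies with continuous restriction maps. For $U\subset M$ the
topology is that of compact convergence.
\item[(c)] If $X$ is normal and $U$ is open, then every holomorphic function
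on $U\cap M$ extends to $U$. If $U$ is also connected, the identity theorem
holds on $U$.
\end{itemize}

A \emph{form on $X$} is a smooth form on $M$ which, near each point of $X$, is
the restriction of a smooth form on the ambient space of a local embedding.
Supports are taken in $X$. Sections of $\Omega^n_X$ give such forms on their
domains. Stokes' formula holds for them, by P.~Lelong \cite{L} (see also
\cite[Ch.~III, \S2]{D}):

\begin{theorem}\label{stokes}
Let $\beta$ be a form on $X$ with compact support. If $\beta$ has degree $2n$,
it is integrable over $M$. If it has type $(n,n-1)$, then
$\int_M\dbar\beta=\int_M d\beta=0$.
\end{theorem}

The main step is the following statement, which does not require normality.

\begin{theorem}\label{solve}
Let $X\neq\emptyset$ have pure dimension $n\geq2$ and satisfy \eqref{hyp}.
Then $X$ is not compact. Moreover, for every $\dbar$-closed $(0,1)$-form
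$\alpha$ on $X$ with compact support, there is a distribution $u$ on $M$ with
$\dbar u=\alpha$ which vanishes outside a compact subset of $X$.
\end{theorem}

\begin{proof}
\emph{Step 1: a complex.} For open $U\subset X$ define a complex of Fr\'echet
spaces, starting in degree $0$, by
\[
E^\bullet(U)=
\begin{cases}
\cE^{n,0}(U)\to\cE^{n,1}(U)\to\cdots & \text{if } U\subset M,\\
\Omega^n_X(U)\to0\to\cdots & \text{if } U\not\subset M.
\end{cases}
\]
We write $\dbar$ for the differential in both cases. Holomorphic forms are
smooth and $\dbar$-closed, so restriction makes $E^\bullet$ a presheaf of
complexes. For Stein $U$, the complex $E^\bullet(U)$ is a resolution of
$\Omega^n_X(U)$: by (a) in the first case, and trivially in the second.

By a \emph{covering} we mean a countable family of Stein open sets $U_i$
together with a locally finite smooth partition of unity $(\rho_i)$ on $X$
such that $\supp\rho_i\subset U_i$. For any tuple $I=(i_0,\dots,i_p)$ let
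$U_I=U_{i_0}\cap\dots\cap U_{i_p}$, and put
\[
T^{p,q}=\prod_{I=(i_0,\dots,i_p)}E^q(U_I),\qquad
T^k=\bigoplus_{p+q=k}T^{p,q},\qquad \nabla=\delta+(-1)^p\dbar,
\]
where $\delta$ is the \v Cech differential. Then $(T^\bullet,\nabla)$ is a
complex of Fr\'echet spaces. Each column $T^{p,\bullet}$ is a resolution of
the space of \v Cech $p$-cochains of $\Omega^n_X$. The usual double complex
argument and (a) therefore give $H^k(T^\bullet)\cong H^k(X,\Omega^n_X)$. By
\eqref{hyp}, \emph{$T^\bullet$ is exact in degrees $n-1$ and $n$.}

\smallskip
\emph{Step 2: cochains and forms.} For $t\in T^{p,q}$ set
\[
Wt=\sum_I\rho_{i_0}\,\dbar\rho_{i_1}\wedge\dots\wedge\dbar\rho_{i_p}\wedge t_I ,
\]
each term being extended by zero outside $U_I$. The sum is locally finite, so
$Wt$ is an $(n,p+q)$-form on $X$. Since $\sum\rho_i=1$ and
$\sum\dbar\rho_i=0$, only the face of $\delta t$ that omits the first index
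contributes to $W\delta t$. Thus
$W\delta t=\sum_I\dbar\rho_{i_0}\wedge\dots\wedge\dbar\rho_{i_p}\wedge t_I$,
and the Leibniz rule gives
\begin{equation}\label{chain}
\dbar Wt=W\nabla t .
\end{equation}

Let $Q\subset M$ be closed in $X$. Call a covering \emph{adapted} to $Q$ if
every $U_i$ that meets $Q$ lies in $M$. Such coverings exist, because the open
sets $M$ and $X\setminus Q$ cover $X$. A smooth $(n,q)$-form $\gamma$
supported in $Q$ then defines $\hat\gamma\in T^{0,q}$, by
$\hat\gamma_i=\gamma|_{U_i}$ if $U_i\subset M$ and $\hat\gamma_i=0$ otherwise.
In the second case $\gamma$ vanishes on $U_i\cap M$. Hence
$\delta\hat\gamma=0$, and
\begin{equation}\label{hat}
\nabla\hat\gamma=\widehat{\dbar\gamma},\qquad W\hat\gamma=\gamma .
\end{equation}

Now let $\varphi$ be a \emph{test form}, that is, a smooth $(n,n)$-form with
compact support in $M$, and take a covering adapted to its support. Then
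$\nabla\hat\varphi=0$, so Step 1 gives $t\in T^{n-1}$ with
$\nabla t=\hat\varphi$. By \eqref{chain} and \eqref{hat},
$\varphi=\dbar Wt$. If $X$ were compact, Theorem \ref{stokes} would give
$\int_M\varphi=0$ for every $\varphi$, which is absurd. So $X$ is not compact.

\smallskip
\emph{Step 3: definition of $u$.} For any covering consider the linear form
\[
\ell(t)=-\int_M\alpha\wedge Wt,\qquad t\in T^{n-1}.
\]
It vanishes on $\ker\nabla$. Indeed, if $\nabla t=0$, then $t=\nabla s$ by
Step 1, so $-\alpha\wedge Wt=\dbar(\alpha\wedge Ws)$ and Theorem \ref{stokes}
applies. For a test form $\varphi$, choose a covering adapted to its support
and define
\[
u(\varphi)=\ell(t),\qquad\text{where }\nabla t=\hat\varphi .
\]
This does not depend on $t$. It does not depend on the covering either. If
$(U_i,\rho_i)$ and $(U'_j,\rho'_j)$ are adapted to $\supp\varphi$, then so is
$(U_i\cap U'_j,\rho_i\rho'_j)$. The refinement map
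\[
(rt)_{(i_0,j_0),\dots,(i_p,j_p)}=t_{i_0,\dots,i_p}
\quad\text{(restricted to the smaller set)}
\]
commutes with $\nabla$ and sends $\hat\varphi$ to $\hat\varphi$, and summing
over $j_0,\dots,j_p$ shows that $Wrt=Wt$. So the first covering gives the same
value as the product covering, and by symmetry so does the second.

Any two test forms have a common adapted covering, so $u$ is linear. If
$\gamma$ is a smooth $(n,n-1)$-form with compact support in $M$, then by
\eqref{hat} we may take $t=\hat\gamma$ for $\varphi=\dbar\gamma$. This gives
\begin{equation}\label{weak}
u(\dbar\gamma)=-\int_M\alpha\wedge\gamma .
\end{equation}

\smallskip
\emph{Step 4: continuity and support.} We claim:
\begin{itemize}
\item[$(*)$] if test forms $\varphi_k$ tend to $0$ in $\cE^{n,n}(M)$ and are
supported in a fixed set $Q\subset M$ that is closed in $X$, then
$u(\varphi_k)\to0$.
\end{itemize}
Fix a covering adapted to $Q$. By (b), the integral of $\alpha\wedge Wt$ over
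a compact subset of $M$ depends continuously on $t$. Exhausting $M$, we see
that $\ell$ is the pointwise limit of a sequence of continuous linear forms,
hence continuous by Banach--Steinhaus. By Step 1, $\nabla$ maps $T^{n-1}$ onto
the Fr\'echet space $Z=\ker(\nabla:T^n\to T^{n+1})$, so this map is open. As
$\ell$ vanishes on its kernel, $\ell=\lambda\circ\nabla$ with $\lambda$
continuous on $Z$. Therefore $u(\varphi_k)=\lambda(\hat\varphi_k)\to0$, which
proves $(*)$.

Taking $Q$ compact in $(*)$ shows that $u$ is a distribution, and \eqref{weak}
says that $\dbar u=\alpha$. Suppose that $u$ does not vanish outside any
compact subset of $X$. Then there are test forms $\varphi_k$ with
$u(\varphi_k)=1$ whose supports eventually leave every compact subset of $X$.
These supports form a locally finite family, so their union $Q\subset M$ is
closed in $X$, and $\varphi_k\to0$ in $\cE^{n,n}(M)$. This contradicts $(*)$.
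\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $f\in\cO(D\setminus K)$; we may assume $D\setminus K\neq\emptyset$. This
set lies in one connected component of $X$, which again satisfies \eqref{hyp},
and on the part of $D$ in the other components we can extend $f$ by zero. So
we may assume that $X$ is connected.

Choose a smooth function $\chi$ with compact support $L\subset D$ and equal to
$1$ near $K$. Then $g=(1-\chi)f$, extended by zero over $K$, is smooth on $D$.
The form $\alpha=\dbar g$ is supported in $L$, and we regard it as a form on
$X$. Let $u$ be given by Theorem \ref{solve}. The distributions $g-u$ on
$D\cap M$ and $u$ on $M\setminus L$ are $\dbar$-closed, hence holomorphic. By
(c) they extend to functions $F\in\cO(D)$ and $h\in\cO(X\setminus L)$, and
$F=f-h$ on $D\setminus L$.

Since $X$ is not compact and $u$ vanishes outside a compact set, $h$ vanishes
on a nonempty open set, and so on a connected component $V$ of $X\setminus L$.
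Either $V=X$, or $V$ has a boundary point, which lies in $L\subset D$. In both
cases $V$ meets $D$. Thus $F=f$ on the nonempty open subset $V\cap D$ of the
connected set $D\setminus K$, and by (c) on all of $D\setminus K$.
\end{proof}

\begin{thebibliography}{O-V2}
\footnotesize

\bibitem[A-H]{A-H}
A. Andreotti and C. D. Hill: {\em E. E. Levi convexity and the Hans Lewy
problem, I and II}, Ann. Sc. Norm. Sup. Pisa 26 (1972), 325--363, 747--806.

\bibitem[A-K]{A-K}
A. Andreotti and A. Kas: {\em Duality on complex spaces}, Ann. Sc. Norm. Sup.
Pisa 27 (1973), 187--263.

\bibitem[A-S]{A-S}
M. Andersson and H. Samuelsson: {\em Koppelman formulas and the
$\dbar$-equation on an analytic space}, arXiv:0801.0710.

\bibitem[B-T]{B-T}
R. Bott and L. W. Tu: {\em Differential forms in algebraic topology},
Springer, 1982.

\bibitem[C]{C}
M. Col\c toiu: {\em A supplement to a theorem of Merker and Porten: a short
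proof of Hartogs' extension theorem for $(n-1)$-complete complex spaces},
arXiv:0811.2352.

\bibitem[C-R]{C-R}
M. Col\c toiu and J. Ruppenthal: {\em On Hartogs' extension theorem on
$(n-1)$-complete complex spaces}, J. reine angew. Math. 637 (2009), 41--47.

\bibitem[D]{D}
J.-P. Demailly: {\em Complex analytic and differential geometry}, online book,
Institut Fourier, Grenoble.

\bibitem[E]{E}
L. Ehrenpreis: {\em A new proof and an extension of Hartogs' theorem}, Bull.
Amer. Math. Soc. 67 (1961), 507--509.

\bibitem[F]{F}
S. Feklistov: {\em Hartogs and open embeddings, proper maps,
compactifications, cohomologies}, arXiv:2401.03342.

\bibitem[G-R1]{G-R1}
H. Grauert and R. Remmert: {\em Theory of Stein spaces}, Springer, 1979.

\bibitem[G-R2]{G-R2}
H. Grauert and R. Remmert: {\em Coherent analytic sheaves}, Springer, 1984.

\bibitem[L]{L}
P. Lelong: {\em Int\'egration sur un ensemble analytique complexe}, Bull. Soc.
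Math. France 85 (1957), 239--262.

\bibitem[M-P]{M-P}
J. Merker and E. Porten: {\em The Hartogs extension theorem on
$(n-1)$-complete complex spaces}, J. reine angew. Math. 637 (2009), 23--39.

\bibitem[O-V1]{O-V1}
N. {\O}vrelid and S. Vassiliadou: {\em Hartogs extension theorems on Stein
spaces}, arXiv:0812.3379.

\bibitem[O-V2]{O-V2}
N. {\O}vrelid and S. Vassiliadou: {\em Semiglobal results for $\dbar$ on
complex spaces with arbitrary singularities, Part II}, arXiv:0903.3922.

\bibitem[R-R]{R-R}
J.-P. Ramis and G. Ruget: {\em Complexe dualisant et th\'eor\`emes de
dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math. IH\'ES 38 (1970),
77--91.

\bibitem[R1]{R1}
J. Ruppenthal: {\em A $\dbar$-theoretical proof of Hartogs' extension theorem
on $(n-1)$-complete complex spaces}, arXiv:0811.1963.

\bibitem[R2]{R2}
J. Ruppenthal: {\em $L^2$-Serre duality on singular complex spaces and
rational singularities}, arXiv:1401.4563.

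\bibitem[R3]{R3}
J. Ruppenthal: {\em $L^2$-Serre duality on singular complex spaces and
applications}, arXiv:1409.1382.

\bibitem[S]{S}
J.-P. Serre: {\em Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. 29
(1955), 9--26.

\bibitem[V]{V}
V. V\^aj\^aitu: {\em On Hartogs' extension}, Ann. Mat. Pura Appl. 201 (2022).

\end{thebibliography}
\end{document}
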